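\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cpn}{\operatorname{cp}}
\newcommand{\ccn}{\operatorname{cc}}

\title{On the trade-off and the ratio between\\ clique partition and clique covering numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\cpn(G)$ and $\ccn(G)$ be the clique partition number and the clique
covering number of a graph $G$. We prove that if $G$ has $n$ vertices and
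$\ccn(G)\leq t$, where $t\geq8$, then
$\cpn(G)\leq\bigl(\frac14-\frac1{\sqrt{8t}}+o(1)\bigr)n^2$. The constant is best
possible whenever $t$ is twice a square, and is correct up to $O(1/t)$ for
every $t$. Erd\H{o}s, Faudree, and Ordman asked for the largest $c$ such that
$\cpn(G)/\ccn(G)$ can be as large as $cn^2$, and showed in 1988 that
$c\geq1/64$. This is the remaining half of Problem~66 in Chung's list of
Erd\H{o}s problems. We prove that $1/56\leq c\leq1/50$, and that $1/56$ cannot
be exceeded by graphs with covering number at least $7$.
\end{abstract}

\section{Introduction}

All graphs below are finite and simple. A family of cliques of $G$ is a
\emph{clique cover} if each edge of $G$ lies in at least one of its members,
and a \emph{clique partition} if each edge lies in exactly one. We write
$\ccn(G)$ and $\cpn(G)$ for the smallest sizes of such families. By a theorem
of Erd\H{o}s, Goodman, and P\'osa~\cite{EGP}, an $n$-vertex graph satisfies
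\begin{equation}
 \ccn(G)\leq\cpn(G)\leq\frac{n^2}{4}.
 \label{eq:EGP}
\end{equation}

How much larger than $\ccn(G)$ can $\cpn(G)$ be? Problem~66 in Chung's
list~\cite{Chung} records two forms of this question, one for the difference
and one for the ratio; see also~\cite[Questions~6.31--6.32]{FRS}. Following
work of Caccetta, Erd\H{o}s, Ordman, and Pullman~\cite{CEOP}, Ning~\cite{Ning}
recently settled the first by showing that the largest difference is
$n^2/4-\Theta(n^{4/3})$. The second is still open~\cite{Website}.

\begin{problem}[Erd\H{o}s--Faudree--Ordman]\label{Prob:ratio}
Determine
\[
 c^*=\limsup_{n\to\infty}\ \max_{|V(G)|=n,\ E(G)\neq\varnothing}\
 \frac{\cpn(G)}{n^2\ccn(G)}.
\]
\end{problem}

Erd\H{o}s, Faudree, and Ordman~\cite{EFO} proved that $c^*\geq1/64$. In the
other direction, \eqref{eq:EGP} bounds the ratio $\cpn(G)/\ccn(G)$ by $n^2/12$
once $\ccn(G)\geq3$, and we know of no better published bound.

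Behind both forms of the question is the problem of maximizing $\cpn(G)$ when
$\ccn(G)$ is prescribed. Set
\[
 \gamma_t=\limsup_{n\to\infty}\ \frac1{n^2}
 \max\{\cpn(G):|V(G)|=n,\ \ccn(G)\leq t\}.
\]
By \eqref{eq:EGP}, $c^*=\max_t\gamma_t/t$. For fixed $t$, the theorem
in~\cite{Ning} improves \eqref{eq:EGP} by a term of order $n^{4/3}$, which does
not affect $\gamma_t$. Our first result is a sharp bound on $\gamma_t$.

\begin{theorem}\label{Thm:Tradeoff}
For every $t\geq8$,
\[
 \gamma_t\leq\frac14-\frac1{\sqrt{8t}},
\]
with equality if $t=2h^2$ for an integer $h$. Consequently,
$\gamma_t=\frac14-\frac1{\sqrt{8t}}+O(1/t)$.
\end{theorem}

Our second result determines $c^*$ within a factor of $1.12$.

\begin{theorem}\label{Thm:Ratio}
We have
\[
 \frac1{56}\leq c^*\leq\frac1{50}.
\]
Moreover, $\gamma_t\leq t/56$ for every $t\geq7$.
\end{theorem}

This falls short of a complete answer to Problem~\ref{Prob:ratio}. We expect
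that $c^*=1/56$; by Theorem~\ref{Thm:Ratio}, what remains is to prove
$\gamma_t\leq t/56$ for $2\leq t\leq6$.

Let us place the methods in context. Our constructions are unbalanced versions
of the joins $(hK_k)\vee(hK_k)$ used in~\cite{Ning}, and, as there, they are
analyzed with an inequality from~\cite{EFO}. The upper bounds use the
fractional relaxation of $\cpn$. This approach rests on the packing theorems of
Haxell and R\"odl~\cite{HR} and Yuster~\cite{Yuster}, and was developed for
clique partitions by Rohatgi, Urschel, and Wellens~\cite{RUW} and by Balogh,
He, Krueger, Nguyen, and Wigal~\cite{BHKNW}. Okechukwu~\cite{Okechukwu} worked
with the same signed dual weights as we do in solving the
Erd\H{o}s--Ordman--Zalcstein problem on chordal graphs. The symmetrization
of~\cite{BHKNW} is not available here, because it can increase the covering
number. The factor $\sqrt t$ in Theorem~\ref{Thm:Tradeoff} was suggested by
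Nosal's bound $\sqrt{e(G)}$ on the spectral radius of a triangle-free graph;
see Nikiforov~\cite{Nikiforov}.

\medskip

\noindent
{\bf Outline of the proof.}
For the lower bounds, we take $(hK_{2k})\vee(2hK_k)$ and $K_{3k}\vee(4K_k)$.

For the upper bounds, duality gives real edge weights such that every clique
has weight at most $1$ and the total weight is $\cpn(G)-o(n^2)$. The positive
weights obey a form of Mantel's theorem, so the task is to find enough negative
weight. An inequality on four vertices shows that heavy edges between any two
cliques force negative weight inside them. We apply this to each covering
clique paired with itself, and also to all pairs of covering cliques. The first
estimate is strong for vertices lying in few covering cliques and the second
for vertices lying in many. Their average gives Theorem~\ref{Thm:Tradeoff}. For
$t\leq6$, light edges matter as well, and we handle them by sampling cliques
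from an optimal fractional matching.

\medskip

\noindent
{\bf Organization.}
Section~\ref{sec:preliminaries} fixes notation and quotes two results.
Section~\ref{sec:lower} contains the constructions. We prove
Theorem~\ref{Thm:Tradeoff} in Section~\ref{sec:upper} and
Theorem~\ref{Thm:Ratio} in Section~\ref{sec:small}.

\section{Preliminaries}\label{sec:preliminaries}

Put $[t]=\{1,\ldots,t\}$ and $s^+=\max\{s,0\}$. Let $V$ be a finite set. By a
\emph{vector} we mean a nonnegative vector $\mu$ indexed by $V$, and we put
$\|\mu\|=\sum_v\mu_v$. For a symmetric function $K:V\times V\to\mathbb R$, write
\[
 K(\mu,\nu)=\sum_{u,v\in V}K(u,v)\mu_u\nu_v,\qquad
 K(\mu)=K(\mu,\mu),\qquad
 K(u,\nu)=\sum_{v\in V}K(u,v)\nu_v.
\]
Real functions are applied to $K$ entry by entry.

Let $\cpn^*(G)$ be the least total value of an assignment of nonnegative reals
to the cliques of $G$ such that the values of the cliques through each edge sum
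to exactly $1$. Linear programming duality gives
\begin{equation}
 \cpn^*(G)=\max\Bigl\{\sum_{e\in E(G)}w(e):
 \sum_{e\in E(Q)}w(e)\leq1\text{ for every clique }Q\Bigr\},
 \label{eq:dual}
\end{equation}
where the weights $w(e)$ may have either sign. We need the following case
of~\cite[Theorem~1.10]{BHKNW}.

\begin{theorem}[Balogh--He--Krueger--Nguyen--Wigal]\label{Thm:rounding}
For every $\eta>0$, every graph $G$ of sufficiently large order $n$ satisfies
$\cpn(G)\leq\cpn^*(G)+\eta n^2$.
\end{theorem}

The lower bounds rely on~\cite[Lemma~4]{EFO}.

\begin{lemma}[Erd\H{o}s--Faudree--Ordman]\label{Lem:EFO}
If $(A,B)$ is a partition of $V(G)$, then
\[
 \cpn(G)\geq e(A,B)-e(A)-e(B)-\min\{e(A),e(B)\}.
\]
\end{lemma}

\section{The lower construction}\label{sec:lower}

As usual, $hK_a$ consists of $h$ vertex-disjoint copies of $K_a$, and $\vee$
denotes the join.

\begin{proposition}\label{Prop:construction}
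The graph $G=(hK_a)\vee(h'K_b)$ satisfies
\[
 \ccn(G)\leq hh'\quad\text{and}\quad
 \cpn(G)\geq hh'ab-\frac{ha^2}{2}-h'b^2.
\]
\end{proposition}

\begin{proof}
A copy of $K_a$ and a copy of $K_b$ together form a clique, and these $hh'$
cliques cover $G$. Lemma~\ref{Lem:EFO}, applied to the two sides of the join,
gives $\cpn(G)\geq hh'ab-h\binom a2-2h'\binom b2$.
\end{proof}

Two choices of the parameters are needed.

\begin{corollary}\label{Cor:lower}
We have $\gamma_{2h^2}\geq\frac14-\frac1{4h}$ for every $h\geq1$, and
$\gamma_4\geq\frac1{14}$.
\end{corollary}

\begin{proof}
The graph $(hK_{2k})\vee(2hK_k)$ has $n=4hk$ vertices, covering number at most
$2h^2$, and partition number at least $4h^2k^2-4hk^2=n^2/4-n^2/(4h)$. The graph
$K_{3k}\vee(4K_k)$ has $n=7k$ vertices, covering number at most $4$, and
partition number at least $7k^2/2=n^2/14$.
\end{proof}

\section{The upper bound}\label{sec:upper}

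The aim of this section is the following estimate.

\begin{proposition}\label{Prop:large}
If $t\geq8$, then $\gamma_t\leq\frac14\bigl(1-\sqrt{2/t}\bigr)$.
\end{proposition}

We begin by passing to a finite weighted problem. This step and the three
lemmas after it are valid for every $t$. A \emph{type} is a nonempty subset of
$[t]$. Given a family $V$ of types, call a symmetric function
$w:V\times V\to\mathbb R$ \emph{admissible} if $w(u,v)=0$ whenever
$u\cap v=\varnothing$, and
\begin{equation}
 \sum_{1\leq i<j\leq k}w(v_i,v_j)\leq1
 \label{eq:admissible}
\end{equation}
for every finite sequence $v_1,\ldots,v_k$ of pairwise intersecting members of
$V$. Repetitions are allowed in the sequence.

\begin{lemma}\label{Lem:reduction}
There are a family $V$ of types, an admissible function $w$, and a vector $x$
with $\|x\|\leq1$ such that $\gamma_t\leq w(x)/2$.
\end{lemma}

\begin{proof}
We may assume that $\gamma_t>0$. Take a sequence of graphs $G_n$ of order
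$n\to\infty$ with $\ccn(G_n)\leq t$ and $\cpn(G_n)/n^2\to\gamma_t$. Fix a cover
of $G_n$ by at most $t$ cliques, and give each nonisolated vertex the type
listing the indices of the cliques that contain it. Two distinct vertices are
adjacent exactly when their types intersect. After passing to a subsequence,
the number of vertices of each type $v$ is $(x_v+o(1))n$. Let
$V=\{v:x_v>0\}$, and let $G_n'$ be induced by the vertices with types in $V$.
Only $o(n^2)$ edges are lost, so Theorem~\ref{Thm:rounding} gives
$\cpn(G_n)\leq\cpn^*(G_n')+o(n^2)$.

Take an optimal solution of \eqref{eq:dual} for $G_n'$ and average it over all
type-preserving permutations of the vertices. The result is optimal, and the
weight of an edge is now a function $w_n(u,v)$ of the types of its ends. Put
$w_n(u,v)=0$ for disjoint $u,v$. All weights are at most $1$, their sum is
nonnegative, and each intersecting pair of types in $V$ accounts for
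$\Omega(n^2)$ edges. Hence the functions $w_n$ are uniformly bounded, and a
subsequence converges to some $w$. For large $n$, any fixed sequence of
pairwise intersecting types in $V$ is realized by a clique of $G_n'$, so $w$ is
admissible. Finally, $\cpn^*(G_n')/n^2\to w(x)/2$.
\end{proof}

Fix such $V$, $w$, and $x$ for the rest of the paper, and put
\[
 P=w^+,\qquad N=(-w)^+,\qquad \phi=(2w-1)^+.
\]
Thus $w=P-N$, and $P$ and $\phi$ take values in $[0,1]$. We record two
consequences of \eqref{eq:admissible}. First,
\begin{equation}
 w(r)\leq0\quad\text{if the support of the vector $r$ is an intersecting family.}
 \label{eq:copositive}
\end{equation}
Indeed, sampling $k$ types independently from $r/\|r\|$ gives
$\binom k2w(r)\leq\|r\|^2$ for every $k$. In particular, $P$ and $\phi$ vanish
on the diagonal. Second, if $u\cap u'\neq\varnothing$ and both $\phi(u,z)$ and
$\phi(u',z)$ are positive, then \eqref{eq:admissible} applied to $u,u',z$ gives
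\begin{equation}
 -w(u,u')\geq\frac{\phi(u,z)+\phi(u',z)}2.
 \label{eq:cherry}
\end{equation}
Here $u=u'$ is allowed.

The next lemma is a weighted Mantel theorem, proved by the method of Motzkin
and Straus~\cite{MS}.

\begin{lemma}\label{Lem:Mantel}
Let $\theta\geq0$, and let $H$ be a symmetric function with
$H\leq\theta\min\{1,2P\}$ and $w(x)\leq H(x)$. Then $\gamma_t\leq\theta/4$.
\end{lemma}

\begin{proof}
Put $M=\min\{1,2P\}$. By Lemma~\ref{Lem:reduction}, it is enough to show that
$M(z)\leq1/2$ whenever $\|z\|=1$. Among the vectors $z$ that maximize $M(z)$,
choose one with minimal support. If two distinct types $u,v$ in the support had
$M(u,v)=0$, then $M(z)$ would change linearly as mass is moved between $u$ and
$v$, and one of them could be removed. Hence $w$ is positive on all pairs of
distinct types in the support, and these types are pairwise intersecting. By
\eqref{eq:admissible}, the values of $M$ on these unordered pairs sum to at most
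$2$, and each is at most $1$. Therefore $M(z)/2$ is at most the sum of
$z_uz_v$ over some set of at most two pairs. Two pairs form a bipartite graph,
so this sum is at most $1/4$.
\end{proof}

We now look for negative weight. The starting point involves only four types.

\begin{lemma}\label{Lem:four}
Let $u,u',v,v'\in V$, not necessarily distinct, satisfy
$u\cap u'\neq\varnothing$ and $v\cap v'\neq\varnothing$. Put
\[
 p_1=\phi(u,v),\quad p_2=\phi(u',v),\quad p_3=\phi(u,v'),\quad p_4=\phi(u',v').
\]
Then
\[
 N(u,u')N(v,v')\sum_{i=1}^4p_i\geq2\sum_{i<j<k}p_ip_jp_k.
\]
\end{lemma}

\begin{proof}
Write $a=N(u,u')$ and $b=N(v,v')$. If at most two of the $p_i$ are positive,
the right-hand side is zero. If exactly three are positive, we may assume by
symmetry that $p_4=0$. By \eqref{eq:cherry} and the arithmetic--geometric mean
inequality,
\[
 a\geq\sqrt{p_1p_2},\qquad b\geq\sqrt{p_1p_3},\qquad
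 p_1+p_2+p_3\geq2\sqrt{p_2p_3},
\]
and the product of these inequalities is the assertion.

Suppose that all four are positive, and let $\alpha\leq1$ be their mean.
Averaging two instances of \eqref{eq:cherry} gives $a\geq\alpha$, and likewise
$b\geq\alpha$. The four types are pairwise intersecting, so
\eqref{eq:admissible} gives $2+2\alpha-a-b\leq1$. Hence $a+b\geq3\alpha$, and
$(a-\alpha)(b-\alpha)\geq0$ implies $ab\geq2\alpha^2$. The left-hand side is
therefore at least $8\alpha^3$. By Maclaurin's inequality, the right-hand side
is at most $8\alpha^3$.
\end{proof}

Summing this inequality at an extremal point yields our main tool. Note that
the union of the two families below need not be intersecting.

\begin{lemma}\label{Lem:two}
If each of the vectors $\mu$ and $\nu$ is supported on an intersecting family,
then
\[
 2\,\phi(\mu,\nu)^2\leq N(\mu)N(\nu).
\]
\end{lemma}

\begin{proof}
Fix intersecting families $X,Y\subseteq V$ and $\delta>0$, and obtain $N'$ by
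adding $\delta$ to the diagonal entries of $N$. Lemma~\ref{Lem:four} remains
true with $N'$ in place of $N$. The quotient
\[
 R=\frac{\phi(\mu,\nu)^2}{N'(\mu)N'(\nu)}
\]
is invariant under scaling of $\mu$ and of $\nu$. It therefore attains a
maximum over nonzero vectors $\mu$ on $X$ and $\nu$ on $Y$. We show that this
maximum is at most $1/2$; the lemma then follows by letting $\delta\to0$.

Let $\mu,\nu$ be a maximizing pair, and assume that $R>0$. For $u$ in the
support of $\mu$ and $v$ in the support of $\nu$, differentiating $\log R$ gives
\[
 \frac{\phi(u,\nu)}{\phi(\mu,\nu)}=\frac{N'(u,\mu)}{N'(\mu)},\qquad
 \frac{\phi(v,\mu)}{\phi(\mu,\nu)}=\frac{N'(v,\nu)}{N'(\nu)}.
\]
Hence
\begin{equation}
 \phi(u,\nu)\phi(v,\mu)=R\,N'(u,\mu)N'(v,\nu).
 \label{eq:stationary}
\end{equation}
Multiply the inequality of Lemma~\ref{Lem:four} by $\mu_u\mu_{u'}\nu_v\nu_{v'}$
and sum over $u,u'\in X$ and $v,v'\in Y$. By symmetry, the four terms on each
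side contribute equally. Computing with $p_1$ on the left and $p_1p_2p_3$ on the
right, we obtain
\[
 \sum_{u,v}\mu_u\nu_v\phi(u,v)\,N'(u,\mu)N'(v,\nu)
 \geq2\sum_{u,v}\mu_u\nu_v\phi(u,v)\,\phi(u,\nu)\phi(v,\mu).
\]
The left-hand side is positive, and by \eqref{eq:stationary} the right-hand side
is $2R$ times as large. Thus $R\leq1/2$.
\end{proof}

We can now bring in the $t$ covering cliques.

\begin{proof}[Proof of Proposition~\ref{Prop:large}]
For $i\in[t]$, let $\mu^i$ be the vector with $\mu^i_v=x_v/\sqrt{|v|}$ if
$i\in v$, and $\mu^i_v=0$ otherwise. Its support is an intersecting family. Put
$m(u,v)=\sqrt{|u||v|}$. For every symmetric function $K$,
\begin{equation}
 \sum_iK(\mu^i)=\sum_{u,v}\frac{|u\cap v|}{m(u,v)}K(u,v)x_ux_v,\qquad
 \sum_{i,j}K(\mu^i,\mu^j)=\sum_{u,v}m(u,v)K(u,v)x_ux_v.
 \label{eq:stars}
\end{equation}
Since $|u\cap v|\leq m(u,v)$, the first identity gives
\begin{equation}
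 N(x)\geq\sum_iN(\mu^i).
 \label{eq:budget}
\end{equation}
By Lemma~\ref{Lem:two},
$\sqrt2\,\phi(\mu^i,\mu^j)\leq\frac12\bigl(N(\mu^i)+N(\mu^j)\bigr)$ for all
$i,j$. Summing over the pairs with $i=j$, and using that $\phi(u,v)>0$ forces
$|u\cap v|\geq1$, we get
\begin{equation}
 N(x)\geq\sqrt2\sum_{u,v}\frac1{m(u,v)}\,\phi(u,v)x_ux_v.
 \label{eq:diagonal}
\end{equation}
Summing over all pairs $(i,j)$ instead, we get
\begin{equation}
 N(x)\geq\sqrt2\sum_{u,v}\frac{m(u,v)}t\,\phi(u,v)x_ux_v.
 \label{eq:allpairs}
\end{equation}
As $1/m+m/t\geq2/\sqrt t$, the average of \eqref{eq:diagonal} and
\eqref{eq:allpairs} gives $N(x)\geq\sqrt{2/t}\,\phi(x)$. Thus $w(x)\leq H(x)$ for
\[
 H=P-\sqrt{2/t}\,(2P-1)^+.
\]

Put $\theta=1-\sqrt{2/t}$. Since $t\geq8$, we have $\theta\geq1/2$, and $H$ is a
nondecreasing function of $P$ whose value at $P=1$ is $\theta$. Hence
$H\leq\theta$ and $H\leq P\leq2\theta P$, and Lemma~\ref{Lem:Mantel} applies.
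\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Tradeoff}]
The inequality is Proposition~\ref{Prop:large}. For
$h=\lfloor\sqrt{t/2}\rfloor$, Corollary~\ref{Cor:lower} gives
$\gamma_t\geq\gamma_{2h^2}\geq\frac14-\frac1{4h}$. The term $1/(4h)$ equals
$1/\sqrt{8t}$ if $t=2h^2$, and is $1/\sqrt{8t}+O(1/t)$ in general.
\end{proof}

\section{The upper bound for small covering number}\label{sec:small}

It remains to treat $t\leq6$.

\begin{proposition}\label{Prop:small}
We have
\[
 \gamma_2\leq\frac1{25},\qquad \gamma_3\leq\frac3{50},\qquad
 \gamma_4\leq\frac3{40},\qquad \gamma_5\leq\frac1{10},\qquad
 \gamma_6\leq\frac{11}{96}.
\]
\end{proposition}

The function $\phi$ ignores all weights up to $1/2$, so Lemma~\ref{Lem:two}
alone cannot give a bound below $1/8$. Inside a single intersecting family, we
can strengthen \eqref{eq:copositive} so that it accounts for light and heavy
pairs at once. Put
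\[
 g_1(s)=s+\Bigl(s-\frac35\Bigr)^+,\qquad
 g_2(s)=s+\frac12\Bigl(s-\frac12\Bigr)^+.
\]

\begin{lemma}\label{Lem:one}
If $r$ is supported on an intersecting family, then $N(r)\geq g_1(P)(r)$ and
$N(r)\geq g_2(P)(r)$.
\end{lemma}

\begin{proof}
Let $\varepsilon\in\{0,1/5\}$ and $f=(\phi-\varepsilon)^+$. The two assertions
can be rewritten as
\begin{equation}
 -w(r)\geq\tfrac12f(r)\quad(\varepsilon=1/5),\qquad\qquad
 -w(r)\geq\tfrac14f(r)\quad(\varepsilon=0).
 \label{eq:goal}
\end{equation}
By \eqref{eq:copositive}, we may assume that $f(r)>0$. Consider the graph on
the support of $r$ whose edges are the pairs $uv$ with $f(u,v)>0$. It has no
loops, and by \eqref{eq:cherry} it has no triangles.

\smallskip
\noindent\emph{Step 1: a fractional matching.}
Choose numbers $y_e\geq0$ on the edges that maximize $\sum_ey_ef(e)$ subject to
$\rho_v:=\sum_{e\ni v}y_e\leq r_v$ for every $v$. Put $\nu=r-\rho$. Since
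\eqref{eq:goal} is homogeneous, we may scale $r$ so that $\sum_ey_e=1$. By
duality and complementary slackness, there are numbers $c_v\geq0$ such that
\[
 f(u,v)\leq c_u+c_v\ \text{ for all $u,v$},\qquad
 f(u,v)=c_u+c_v\ \text{ if }y_{uv}>0,\qquad
 c_z=0\ \text{ if }\nu_z>0.
\]
Let $E$ and $E'$ be independent random edges with distribution $y$, and put
$\beta=\mathbb E\,\phi(E)\in(\varepsilon,1]$. Then
$\mathbb E\,w(E)=(1+\beta)/2$ and $\mathbb E f(E)=\beta-\varepsilon$.

As there are no triangles, each end of $E$ is adjacent to at most one end of
$E'$, and conversely. The four values of $f$ between the ends of $E$ and the
ends of $E'$ therefore sum to at most the total of $c$ over the four ends, which
is $f(E)+f(E')$. Taking expectations gives $f(\rho)\leq2(\beta-\varepsilon)$.
Also $f(\nu)=0$, since $c$ vanishes on the support of $\nu$. Hence
\begin{equation}
 \tfrac12f(r)\leq\beta-\varepsilon+f(\rho,\nu).
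 \label{eq:matched}
\end{equation}

\smallskip
\noindent\emph{Step 2: sampling.}
Fix $\xi\in[1/2,1]$, to be chosen later, and put
\[
 L=-w(r)-\beta+\xi(2\xi-1)(1-\beta).
\]
We claim that, whenever $\nu=\nu^0+\nu^1+\cdots+\nu^k$ is a sum of vectors with
$\|\nu^i\|\leq\xi$ for $1\leq i\leq k$,
\begin{equation}
 L\geq-\sum_{i=1}^kw(\nu^i).
 \label{eq:pieces}
\end{equation}
In particular, the case $k=0$ gives $L\geq0$.

Form a random multiset $Y$ as follows, making all choices independently of one
another and of $E,E'$. For each $i\geq1$, with probability $\|\nu^i\|/\xi$
include one type sampled from $\nu^i/\|\nu^i\|$. For each type $z$, include a
further Poisson number of copies of $z$, with mean $\nu^0_z/\xi$. The vector of
expected multiplicities in $Y$ is $\nu/\xi$, and the expected sum of $w$ over
the pairs in $Y$ is
\[
 \sigma=\frac1{2\xi^2}\Bigl(w(\nu)-\sum_{i=1}^kw(\nu^i)\Bigr).
\]
Apply \eqref{eq:admissible} to the multisets $E+E'$, $E+E'+Y$, and $E+Y$, and
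take expectations. This gives
\[
 w(\rho)\leq-\beta,\qquad
 w(\rho)+\frac2\xi w(\rho,\nu)+\sigma\leq-\beta,\qquad
 \frac1\xi w(\rho,\nu)+\sigma\leq\frac{1-\beta}2.
\]
Add these with the nonnegative multipliers $1-2\xi(1-\xi)$, $2\xi(1-\xi)$, and
$2\xi(2\xi-1)$. The result is
\[
 w(\rho)+2w(\rho,\nu)+2\xi^2\sigma\leq-\beta+\xi(2\xi-1)(1-\beta),
\]
which is \eqref{eq:pieces}.

\smallskip
\noindent\emph{Step 3: the unmatched mass.}
Fix an edge $e=uv$ with $y_e>0$, and let $\nu^{(u)}$ be the restriction of $\nu$
to the neighbors of $u$. Suppose that $\nu^{(u)}\neq0$. Every $z$ in its support
has $c_z=0$, so $0<f(u,z)\leq c_u$. Therefore
\begin{equation}
 \phi(u,z)\leq\varepsilon+c_u,\qquad
 f(u,z)\leq\frac{c_u}{\varepsilon+c_u}\,\phi(u,z).
 \label{eq:cap}
\end{equation}
Write $\nu^{(u)}$ as a sum of pieces of mass $\xi$ and at most one piece of
smaller mass $\ell$. Let $L_u$ be the sum of $-w(\nu')$ over these pieces
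$\nu'$. By \eqref{eq:cherry}, each piece satisfies
$-w(\nu')\geq\|\nu'\|\,\phi(u,\nu')\geq0$. Using \eqref{eq:cap} for the smaller
piece, together with $\ell(\xi-\ell)\leq\xi^2/4$, we find that
\[
 L_u\geq\xi\,\phi(u,\nu^{(u)})-\frac{(\varepsilon+c_u)\xi^2}4.
\]
Since $c_u\leq f(e)=\phi(e)-\varepsilon$, the second part of \eqref{eq:cap} now
gives
\[
 f(u,\nu)\leq\frac{c_u}{\varepsilon+c_u}\cdot\frac{L_u}\xi+\frac{c_u\xi}4
 \leq\Bigl(1-\frac\varepsilon{\phi(e)}\Bigr)\frac{L_u}\xi+\frac{c_u\xi}4.
\]
The final bound also holds if $\nu^{(u)}=0$, with $L_u=0$, and the same argument
applies to $v$. The vectors $\nu^{(u)}$ and $\nu^{(v)}$ have disjoint supports,
so \eqref{eq:pieces} gives $L_u+L_v\leq L$. Thus
\[
 f(u,\nu)+f(v,\nu)\leq
 \Bigl(1-\frac\varepsilon{\phi(e)}\Bigr)\frac L\xi
 +\frac{(\phi(e)-\varepsilon)\xi}4.
\]
The right-hand side is concave in $\phi(e)$. Averaging over $e$ with weights
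$y_e$, and using Jensen's inequality and \eqref{eq:matched}, we obtain
\begin{equation}
 \tfrac12f(r)\leq(\beta-\varepsilon)\Bigl(1+\frac\xi4\Bigr)
 +\Bigl(1-\frac\varepsilon\beta\Bigr)\frac L\xi.
 \label{eq:master}
\end{equation}

\smallskip
\noindent\emph{Step 4: the choice of $\xi$.}
If $\varepsilon=0$, take $\xi=1/2$. Then \eqref{eq:master} gives
$\frac12f(r)\leq2(\beta+L)=-2w(r)$, as required.

If $\varepsilon=1/5$, take $\xi=\max\{1/2,\,1-\varepsilon/\beta\}\leq4/5$. The
coefficient of $L$ in \eqref{eq:master} is then at most $1$, so
$\frac12f(r)\leq-w(r)+\Delta$, where
\[
 \Delta=\frac{(\beta-\varepsilon)\xi}4+\xi(2\xi-1)(1-\beta)-\varepsilon.
\]
For $\beta\leq2/5$, we have $\xi=1/2$ and $\Delta\leq1/40-1/5<0$. Otherwise
$\beta=1/(5-5\xi)$ and $\beta-\varepsilon=\beta\xi$, so
\[
 20(1-\xi)\Delta=-40\xi^3+53\xi^2-12\xi-4
 =-\frac{(4\xi-3)^2(40\xi+7)+1}{16}<0.
\]
This proves \eqref{eq:goal}.
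\end{proof}

To sum Lemma~\ref{Lem:one} efficiently, we use a second kind of intersecting
family in addition to the covering cliques.

\begin{lemma}\label{Lem:cover}
Let $\Gamma_2=\sqrt2$, $\Gamma_3=\sqrt3$, $\Gamma_4=2$, and $\Gamma_5=7/3$. If
$2\leq t\leq5$ and $g$ is a convex combination of $g_1$ and $g_2$, then
$\Gamma_tN(x)\geq g(P)(x)$.
\end{lemma}

\begin{proof}
Write $\Gamma=\Gamma_t$. We construct nonnegative functions $d$ on $V$, each
supported on an intersecting family, such that
\begin{equation}
 \sum_dd(v)^2\leq\Gamma\ \text{ for all }v,\qquad
 \sum_dd(u)d(v)\geq1\ \text{ for all distinct intersecting }u,v.
 \label{eq:certificate}
\end{equation}
This is enough. Let $dx$ be the vector with entries $d(v)x_v$. The first
condition and the Cauchy--Schwarz inequality give $\sum_dd(u)d(v)\leq\Gamma$ for
all $u,v$. Hence, by Lemma~\ref{Lem:one} and the second condition,
\[
 \Gamma N(x)\geq\sum_dN(dx)\geq\sum_dg(P)(dx)\geq g(P)(x).
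\]

For each $j\in[t]$, take the function equal to $a_{|v|}$ if $j\in v$, and to $0$
otherwise. For each three-element set $A\subseteq[t]$, take the function equal
to $b_{|v|}$ if $|v\cap A|=2$, and to $0$ otherwise. All their supports are
intersecting families. The nonnegative constants are given below, and those
$b_k$ not listed are zero.
\[
\begin{array}{c|cccc|ccc}
 t & a_1^2 & a_2^2 & a_k^2\ (k\geq3) && b_2^2 & b_3^2 & b_4^2\\ \hline
 2 & \sqrt2 & 1/\sqrt2 & && & & \\
 3 & \sqrt3 & 1/\sqrt3 & 1/\sqrt3 && 1/\sqrt3 & & \\
 4 & 2 & 1/2 & 1/2 && 1/2 & 1/8 & \\
 5 & 7/3 & 2/3 & 3/7 && 1/3 & 1/6 & 1/12
\end{array}
\]
For a type of size $k$, the first sum in \eqref{eq:certificate} equals
$ka_k^2+\binom k2(t-k)b_k^2$, and substitution shows that this is at most
$\Gamma$.

Now let $|u|=k\leq|v|=l$ and $|u\cap v|=i\geq1$. By counting the sets $A$ with
one element in each of $u\cap v$, $u\setminus v$, and $v\setminus u$, we see that
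the second sum in \eqref{eq:certificate} is at least
\[
 S(k,l,i)=i\,a_ka_l+i(k-i)(l-i)\,b_kb_l.
\]
We have $a_1^2=\Gamma$ and $a_k^2\geq1/\Gamma$ for all $k$, so $S\geq1$ if $k=1$
or $i\geq\Gamma$. Since $k+l-i\leq t$ and $u\neq v$, few cases remain, and none
for $t=2$. For $t=3$, we have $S(2,2,1)=2/\sqrt3$. For $t=4$, we have
$S(2,2,1)=S(2,3,1)=1$. For $t=5$,
\begin{gather*}
 S(2,2,1)=1,\qquad S(2,3,1)=\sqrt{2/7}+\frac{\sqrt2}3,\qquad
 S(2,4,1)=\sqrt{2/7}+\frac12,\qquad S(3,3,1)=\frac37+\frac23,\\
 S(2,l,2)=2\sqrt{2/7}\quad(l\geq3),\qquad S(3,3,2)=\frac67+\frac13,\qquad
 S(3,4,2)=\frac67+\frac{\sqrt2}3.
\end{gather*}
All of these are at least $1$, because $\sqrt{2/7}>0.53$ and $\sqrt2/3>0.47$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:small}]
In each case we apply Lemma~\ref{Lem:Mantel} to a function $H$ whose entries
have the form $\psi(P(u,v))$, where $\psi(0)=0$ and $\psi$ is linear on each of
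$[0,1/2]$, $[1/2,3/5]$, and $[3/5,1]$. For such $\psi$, the condition
$\psi(s)\leq\theta\min\{1,2s\}$ holds on $[0,1]$ as soon as $\psi(1/2)$,
$\psi(3/5)$, and $\psi(1)$ are at most $\theta$.

For $2\leq t\leq5$, Lemma~\ref{Lem:cover} gives $w(x)\leq\psi(P)(x)$ with
$\psi(s)=s-g(s)/\Gamma_t$. We choose $g$ and $\theta$ as follows; decimal values
are rounded up.
\[
\begin{array}{c|c|ccc|c}
 t & g & \psi(1/2) & \psi(3/5) & \psi(1) & \theta\\ \hline
 2 & (g_1+g_2)/2 & 0.1465 & 0.1581 & 0.0631 & 4/25\\
 3 & (g_1+g_2)/2 & 0.2114 & 0.2392 & 0.2351 & 6/25\\
 4 & g_1 & 1/4 & 3/10 & 3/10 & 3/10\\
 5 & g_1 & 2/7 & 12/35 & 2/5 & 2/5
\end{array}
\]
This proves the first four bounds.

Let $t=6$. We use \eqref{eq:stars}, \eqref{eq:budget}, and \eqref{eq:allpairs},
whose proofs did not require $t\geq8$. Lemma~\ref{Lem:one}, applied to the
vectors $\mu^i$, gives
\[
 N(x)\geq\sum_{u,v}\frac{g_1(P(u,v))}{m(u,v)}\,x_ux_v.
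\]
Averaging this with \eqref{eq:allpairs}, we obtain $w(x)\leq H(x)$, where the
entry of $H$ at a pair with $m=m(u,v)\leq6$ is given by
\[
 \psi(s)=s-\frac{g_1(s)}{2m}-\frac{\sqrt2\,m}{12}(2s-1)^+.
\]
Here $\psi(1/2)\leq11/24$. By the arithmetic--geometric mean inequality,
\[
 \psi(3/5)\leq\frac35-2\sqrt{\frac3{10}\cdot\frac{\sqrt2}{60}}<0.44,\qquad
 \psi(1)\leq1-2\sqrt{\frac7{10}\cdot\frac{\sqrt2}{12}}<0.43.
\]
Thus we may take $\theta=11/24$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Ratio}]
Corollary~\ref{Cor:lower} gives $c^*\geq\gamma_4/4\geq1/56$. Clearly
$\gamma_1=0$, and Proposition~\ref{Prop:small} gives $\gamma_t\leq t/50$ for
$2\leq t\leq6$. By Theorem~\ref{Thm:Tradeoff}, $\gamma_7\leq\gamma_8=1/8=7/56$.
For $t\geq8$, the same theorem gives
\[
 \frac{\gamma_t}t\leq\frac{1-\sqrt{2/t}}{4t}\leq\frac1{64},
\]
since the middle expression is decreasing in this range. Finally, by
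\eqref{eq:EGP}, a graph with covering number at least $14$ has
$\cpn(G)/\ccn(G)\leq n^2/56$. Hence $c^*=\max_{t\leq13}\gamma_t/t\leq1/50$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHKNW}
J.~Balogh, J.~He, R.~A.~Krueger, T.~Nguyen, and M.~C.~Wigal,
\emph{Clique covers and decompositions of cliques of graphs},
Adv. Comb. (2026), Paper No.~9; arXiv:2412.05522.

\bibitem{CEOP}
L.~Caccetta, P.~Erd\H{o}s, E.~T.~Ordman, and N.~J.~Pullman,
\emph{The difference between the clique numbers of a graph},
Ars Combin. \textbf{19A} (1985), 97--106.

\bibitem{Chung}
F.~R.~K.~Chung,
\emph{Open problems of Paul Erd\H{o}s in graph theory},
J. Graph Theory \textbf{25} (1997), 3--36.

\bibitem{EFO}
P.~Erd\H{o}s, R.~J.~Faudree, and E.~T.~Ordman,
\emph{Clique partitions and clique coverings},
Discrete Math. \textbf{72} (1988), 93--101.

\bibitem{EGP}
P.~Erd\H{o}s, A.~W.~Goodman, and L.~P\'osa,
\emph{The representation of a graph by set intersections},
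Canad. J. Math. \textbf{18} (1966), 106--112.

\bibitem{Website}
Erd\H{o}s Problems on Graphs,
\emph{Ratio of clique partition number to clique covering number},
\url{https://fanchung.ucsd.edu/erdosprb/erdos/newproblems/CpOverCc.html}.

\bibitem{FRS}
R.~J.~Faudree, C.~C.~Rousseau, and R.~H.~Schelp,
\emph{Problems in graph theory from Memphis},
in The Mathematics of Paul Erd\H{o}s II, Springer, Berlin, 1997, 7--26.

\bibitem{HR}
P.~E.~Haxell and V.~R\"odl,
\emph{Integer and fractional packings in dense graphs},
Combinatorica \textbf{21} (2001), 13--38.

\bibitem{MS}
T.~S.~Motzkin and E.~G.~Straus,
\emph{Maxima for graphs and a new proof of a theorem of Tur\'an},
Canad. J. Math. \textbf{17} (1965), 533--540.

\bibitem{Nikiforov}
V.~Nikiforov,
\emph{Some inequalities for the largest eigenvalue of a graph},
Combin. Probab. Comput. \textbf{11} (2002), 179--189.

\bibitem{Ning}
B.~Ning,
\emph{On the difference between clique partition and clique covering numbers},
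preprint (2026), arXiv:2609.20305.

\bibitem{Okechukwu}
O.~Okechukwu,
\emph{Clique partitions and bounded simplicial defect},
preprint (2026), arXiv:2609.20871.

\bibitem{RUW}
D.~Rohatgi, J.~C.~Urschel, and J.~Wellens,
\emph{Regarding two questions about clique and biclique partitions},
Electron. J. Combin. \textbf{28} (2021), Paper No.~4.53.

\bibitem{Yuster}
R.~Yuster,
\emph{Integer and fractional packing of families of graphs},
Random Structures Algorithms \textbf{26} (2005), 110--118.

\end{thebibliography}

\end{document}
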